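\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\rmQ}{\mathrm{Q}}
\newcommand{\m}{\mathfrak m}
\newcommand{\fkr}{\mathfrak r}
\DeclareMathOperator{\Ass}{Ass}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\depth}{depth}

\title{On the strict closedness of Arf rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof that a one-dimensional Cohen--Macaulay semi-local ring is Arf if and only if it is strictly closed, as conjectured by O. Zariski. An element of the strict closure is written as a product of matrices, and Gaussian elimination shows that it lies in the ring. The elimination needs no localization or blow-up, and it works over any commutative ring in which the integral closures of finitely generated open ideals are stable.
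\end{abstract}

\maketitle

{\footnotesize \tableofcontents}

\section{Introduction}

Arf rings originate in the work of C. Arf \cite{Arf} on the multiplicity sequences of curve singularities. Their present definition was given by J. Lipman \cite{L} in 1971. We call $A$ a {\it one-dimensional Cohen--Macaulay semi-local ring} if it is Noetherian and semi-local, and its localization at every maximal ideal is Cohen--Macaulay of dimension one. We write $\overline{A}$ for the integral closure of $A$ in its total ring of fractions $\rmQ(A)$. An ideal is {\it open} if it contains a non-zerodivisor.

\begin{defn}[\cite{Arf, L}]\label{def}
A one-dimensional Cohen--Macaulay semi-local ring $A$ is {\it Arf} if it has the following two properties.
\begin{enumerate}[$(1)$]
\item For each integrally closed open ideal $I$, there are $a\in I$ and $r\ge 0$ with $I^{r+1}=aI^r$.
\item One has $yz/x\in A$ for all $x,y,z\in A$ with $x$ a non-zerodivisor and $y/x, z/x\in\overline{A}$.
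\end{enumerate}
Following \cite{C}, any commutative ring with property $(2)$ is called {\it weakly Arf}.
\end{defn}

The {\it strict closure} of a commutative ring $A$ is the ring
$$
A^*=\{x\in\overline{A}\mid x\otimes 1=1\otimes x \ \text{in}\ \overline{A}\otimes_A\overline{A}\},
$$
and $A$ is {\it strictly closed} if $A=A^*$. O. Zariski conjectured that the strict closure agrees with the Arf closure; see \cite[page 651]{L}. In dimension one, strictly closed rings are Arf by \cite[Proposition 4.5]{L}, and Lipman proved the converse for rings containing a field \cite[Theorem 4.6]{L}. That hypothesis was removed by E. Celikbas, O. Celikbas, C. Ciuperc\u{a}, N. Endo, S. Goto, R. Isobe, and N. Matsuoka, who thereby obtained the following.

\begin{thm}[{\cite[Theorem 4.4]{C}}]\label{main}
A one-dimensional Cohen--Macaulay semi-local ring is Arf if and only if it is strictly closed.
\end{thm}

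The proof in \cite{C} keeps Lipman's argument and replaces one lemma in it. That argument passes to local rings and their blow-ups, so it depends on the behavior of the Arf property under both operations. At the blow-up $A_1$ of the maximal ideal, it also requires the kernel of $B\otimes_AB\to B\otimes_{A_1}B$ for module-finite birational extensions $B$, which is computed in \cite[Lemma 4.3]{C}. We know of no other proof; the recent papers \cite{I1,I2} quote the theorem from \cite{L,C}.

Our aim is to prove Theorem \ref{main} directly from Definition \ref{def}. Every element of $A^*$ has the form $uMv$, where $u$ is a row and $v$ is a column over $\overline{A}$, and the matrices $M$, $uM$, $Mv$ have entries in $A$. If $M=(x)$ with $x$ a non-zerodivisor, then $uMv$ is the fraction $yz/x$ of Definition \ref{def}. In general, the Arf property allows us to eliminate a row of $M$ while keeping these entries in $A$. The proof is thus one induction on the number of rows, during which the ring does not change. It gives the following statement, which has no assumption on dimension or finiteness.

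\begin{thm}[Theorem \ref{elim}]
Let $A$ be a commutative ring. Assume that the integral closure $I$ of each finitely generated open ideal satisfies $I^2=aI$ for some $a\in I$. Then $A$ is strictly closed.
\end{thm}

The two tools are classical. The expression $uMv$ is the {\it zigzag} from the theory of ring epimorphisms, due to L. Silver \cite{Silver} and P. Mazet \cite{Mazet}; see also J. R. Isbell \cite{Isbell}. The elimination step is Chi\`o's condensation of a matrix to its $2\times2$ minors through a pivot. The closest use of matrices in this subject that we know is by Endo, Goto, and Isobe \cite[Theorem 2.6]{EGI}, who bound the strict closure in a finite extension by means of one row of a presentation matrix. Our contribution is to combine the two tools, dividing the minors by the element $a$ rather than by the pivot.

Section \ref{sec2} proves that Arf rings are strictly closed, which is the implication settled in \cite{C}. Section \ref{sec3} proves the older converse, so that the paper does not rely on any result of \cite{L} or \cite{C}. In Section \ref{sec4} we deduce the equality of the two closures \cite[Corollary 7.8]{C} and the criterion for strict closedness under Serre's condition $(S_2)$ \cite[Theorem 4.5]{C}.

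In what follows, $A$ is a commutative ring, $W(A)$ is its set of non-zerodivisors, and $\overline{I}$ is the integral closure of an ideal $I$. Recall that $\overline{I}$ is an integrally closed ideal and that $I\overline{A}\cap A\subseteq\overline{I}$ (\cite[Corollary 1.3.1, Proposition 1.6.1]{SH}). In particular,
\begin{equation}\label{contr}
I\overline{A}\cap A=I \quad\text{if $I$ is integrally closed.}
\end{equation}
If $I$ is open and $I^{r+1}=aI^r$, then $a\in W(A)$, because $aA$ contains a non-zerodivisor. If moreover $A$ is Noetherian, then $I/a\subseteq\overline{A}$, because $I/a$ multiplies the faithful finitely generated module $I^r$ into itself.

\section{Zigzags and strict closedness}\label{sec2}

In this section we show that Arf rings are strictly closed. The Arf property enters only through the following observation.

\begin{lem}[{cf. \cite[Theorem 2.2]{L}}]\label{stable}
If $I$ is an integrally closed open ideal of an Arf ring $A$, then $I^2=aI$ for some $a\in I$.
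\end{lem}

\begin{proof}
Take $a$ as in Definition \ref{def} (1), and let $y,z\in I$. Then $y/a,z/a\in\overline{A}$, so Definition \ref{def} (2) and \eqref{contr} give $y(z/a)\in I\overline{A}\cap A=I$.
\end{proof}

\begin{defn}
A {\it zigzag with $n$ rows} is a triple $(u,M,v)$ consisting of an $n\times m$ matrix $M$ over $A$, a row $u\in\overline{A}^{\,n}$, and a column $v\in\overline{A}^{\,m}$, such that $uM$ and $Mv$ have entries in $A$. Here $m$ is arbitrary. Its {\it value} is $uMv\in\overline{A}$.
\end{defn}

\begin{lem}[cf. \cite{Silver,Mazet}]\label{zigzag}
Every $x\in A^*$ is the value of a zigzag.
\end{lem}

\begin{proof}
Choose a surjection $\varepsilon:F\to\overline{A}/A$ from a free $A$-module such that a basis element $e_1$ maps to the class of $x$. As $x\otimes1=1\otimes x$, we have $\varepsilon(e_1)\otimes1=0$ in $(\overline{A}/A)\otimes_A\overline{A}$. By right exactness,
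$$
e_1\otimes 1=\sum_{j=1}^m k_j\otimes v_j \quad\text{in}\ \ F\otimes_A\overline{A}
$$
for some $k_j\in\Ker\varepsilon$ and $v_j\in\overline{A}$. Write $k_j=\sum_{i=1}^nc_{ij}e_i$ with distinct basis elements $e_1,\ldots,e_n$, and set $M=(c_{ij})$. Let $u_i\in\overline{A}$ represent $\varepsilon(e_i)$, with $u_1=x$. Then $uM$ has entries in $A$ since $k_j\in\Ker\varepsilon$. The displayed equality says that $Mv=(1,0,\ldots,0)^{\mathsf T}$. Hence $uMv=x$.
\end{proof}

We come to the main step.

\begin{thm}\label{elim}
Let $A$ be a commutative ring. Assume that the integral closure $I$ of each finitely generated open ideal satisfies $I^2=aI$ for some $a\in I$. Then $A$ is strictly closed.
\end{thm}

\begin{proof}
By Lemma \ref{zigzag}, it suffices to show that the value $x$ of a zigzag $(u,M,v)$ lies in $A$. We use induction on the number $n$ of rows. If $n=0$, then $x=0$.

Let $n>0$, and choose $d\in W(A)$ with $du_1\in A$. Appending the column $(d,0,\ldots,0)^{\mathsf T}$ to $M$ and the entry $0$ to $v$ gives a zigzag with $n$ rows and the same value. So we may assume that the ideal $J$ generated by the entries of $M$ is open. Set $I=\overline{J}$, and choose $a\in I$ with $I^2=aI$; then $a\in W(A)$. By \eqref{contr}, the entries of $p=uM$ and $q=Mv$ lie in $I$.

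Let $c$ be any entry of $M$, say in position $(i,j)$. Let $r$ be the $i$-th row and $s$ the $j$-th column of $M$, so that $us=p_j$ and $rv=q_i$. Set
$$
M'=\frac{cM-sr}{a}.
$$
Then
$$
uM'=\frac{cp-p_jr}{a},\qquad M'v=\frac{cq-q_is}{a},\qquad uM'v=\frac{cx-p_jq_i}{a}.
$$
The entries of $M'$, $uM'$, and $M'v$ lie in $I^2/a=I$, so $(u,M',v)$ is a zigzag. The $i$-th row of $M'$ is $(cr-cr)/a=0$. Deleting this row together with $u_i$, we obtain a zigzag with $n-1$ rows and value $x'=uM'v$. By induction $x'\in A$, and hence $x'\in I\overline{A}\cap A=I$. Therefore
$$
cx=ax'+p_jq_i\in I^2.
$$
As $c$ was an arbitrary entry, $Jx\subseteq I^2$. An equation of integral dependence of $a$ over $J$ shows that $a^{k+1}\in JI^k$ for some $k\ge0$. Thus $a^{k+1}x\in I^{k+2}=a^{k+1}I$, and so $x\in I\subseteq A$.
\end{proof}

Lemma \ref{stable} and Theorem \ref{elim} give one half of Theorem \ref{main}.

\begin{cor}\label{half}
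Every Arf ring is strictly closed.
\end{cor}

\section{Principal reductions in strictly closed rings}\label{sec3}

We turn to the converse, which is \cite[Proposition 4.5]{L}. Property (2) of Definition \ref{def} follows from a well-known computation.

\begin{lem}\label{weak}
Every strictly closed ring is weakly Arf.
\end{lem}

\begin{proof}
For $x,y,z$ as in Definition \ref{def} (2), we have
$$
\frac{yz}{x}\otimes1=\frac{y}{x}\otimes z=\frac{y}{x}\otimes x\frac{z}{x}=y\otimes\frac{z}{x}=1\otimes\frac{yz}{x}.\qedhere
$$
\end{proof}

For the rest of this section, let $A$ be a one-dimensional Cohen--Macaulay semi-local ring and $I$ an open ideal. The next lemma is standard; compare \cite[Proposition 1.1]{L} and its proof.

\begin{lem}\label{power}
There are $n>0$ and $d\in I^n\cap W(A)$ such that $C=A[I^n/d]$ is contained in $\overline{A}$. Moreover, $IC=bC$ for some $b\in C$ which is a unit of $\rmQ(A)$, and $b^n/d$ is a unit of $C$.
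\end{lem}

\begin{proof}
Let $\fkr$ be the Jacobson radical of $A$, and set $G=\bigoplus_{k\ge0}I^k/\fkr I^k$. This is the product of the fiber cones of the ideals $IA_\m$, for $\m$ maximal. The dimension of a fiber cone is at most that of the local ring (\cite[Proposition 5.1.6]{SH}), so $\dim G\le1$; when $I\not\subseteq\m$, the factor is a polynomial ring in one variable over $A/\m$.

A graded prime $P\not\supseteq G_+$ is properly contained in the prime $P+G_+$, and hence is minimal. By homogeneous prime avoidance, there are $n>0$ and $d\in I^n$ whose class $d'\in G_n$ lies in no such $P$. Then $G_+$ is nilpotent modulo $d'$, so Nakayama's lemma gives $I^{n(r+1)}=dI^{nr}$ for large $r$. Hence $d\in W(A)$ and $I^n/d\subseteq\overline{A}$.

The ring $C$ is module-finite over $A$, hence semi-local. Since $(IC)^n=dC$, the ideal $IC$ is invertible, hence principal. A generator $b$ satisfies $b^nC=dC$, which proves the remaining assertions.
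\end{proof}

\begin{prop}\label{IC}
With the notation of Lemma $\ref{power}$, one has $IC\subseteq A^*$.
\end{prop}

\begin{proof}
In $\overline{A}\otimes_A\overline{A}$, let $\equiv$ denote congruence modulo the annihilator of $I$. For $y,z,w\in I$, the element
$$
y\left(\frac zb\otimes\frac wb\right)=\frac yb\otimes\frac{zw}{b}
$$
is symmetric in $z$ and $w$. Thus $(z/b)\otimes(w/b)\equiv(w/b)\otimes(z/b)$. Taking sums of products of $n$ such congruences, we get
$$
\frac{z}{b^n}\otimes\frac{w}{b^n}\equiv\frac{w}{b^n}\otimes\frac{z}{b^n}\qquad\text{for all } z,w\in I^n.
$$
Put $w=d$ and multiply by $(b^n/d)\otimes(b^n/d)$. The result is $(z/d)\otimes1\equiv1\otimes(z/d)$. The elements $z/d$ generate $C$ as an $A$-algebra, so $c\otimes1\equiv1\otimes c$ for every $c\in C$. This means that $yc\in A^*$ for all $y\in I$ and $c\in C$.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{main}$]
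An Arf ring is strictly closed by Corollary \ref{half}. Conversely, assume $A=A^*$. Then $A$ is weakly Arf by Lemma \ref{weak}. If $I$ is an integrally closed open ideal, Proposition \ref{IC} and \eqref{contr} give $IC\subseteq I\overline{A}\cap A=I$. Hence $I=bC$, so that $b\in I$ and $I^2=bI$. Therefore $A$ is Arf.
\end{proof}

\section{Arf closures and rings satisfying $(S_2)$}\label{sec4}

We finish with two consequences of Theorem \ref{main}, both obtained in \cite{C}. The deductions are the usual ones. The first is Zariski's conjecture in its original form. Here the {\it Arf closure} of $A$ means the smallest Arf ring between $A$ and $\overline{A}$; its existence is part of the proof.

\begin{cor}[{\cite[Corollary 7.8]{C}}]
Let $A$ be a one-dimensional Cohen--Macaulay semi-local ring such that $\overline{A}$ is module-finite over $A$. Then $A^*$ is the Arf closure of $A$.
\end{cor}

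\begin{proof}
Let $B$ be a ring between $A$ and $\overline{A}$. It is Noetherian, semi-local, and of dimension one, with $\overline{B}=\overline{A}$. Each maximal ideal of $B$ lies over a maximal ideal of $A$, so it meets $W(A)\subseteq W(B)$. Thus Theorem \ref{main} applies to $B$.

The surjection $\overline{A}\otimes_A\overline{A}\to\overline{A}\otimes_B\overline{A}$ shows that $A^*\subseteq B^*$. Hence $A^*\subseteq B$ whenever $B$ is Arf. The kernel of this surjection is generated by the elements $b\otimes1-1\otimes b$ with $b\in B$, so it vanishes for $B=A^*$. Therefore $(A^*)^*=A^*$, and $A^*$ is Arf.
\end{proof}

\begin{cor}[{\cite[Theorem 4.5]{C}}]
For a Noetherian ring $A$ satisfying $(S_2)$, the following are equivalent.
\begin{enumerate}[$(1)$]
\item $A$ is strictly closed.
\item $A$ is weakly Arf, and $A_P$ is Arf for every prime $P$ of height one.
\item $A_P$ is Arf for every prime $P$ of height one.
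\end{enumerate}
\end{cor}

\begin{proof}
Since $A$ has no embedded primes, $\rmQ(A)$ is Artinian. So $\rmQ(A)_P=\rmQ(A_P)$ and $(\overline{A})_P=\overline{A_P}$ for all $P\in\Spec A$. As $A^*$ is the kernel of the $A$-linear map $x\mapsto x\otimes1-1\otimes x$, it follows that $(A^*)_P=(A_P)^*$.

$(1)\Rightarrow(2)\Rightarrow(3)$ The first implication follows from Lemma \ref{weak} and Theorem \ref{main}, and the second is trivial.

$(3)\Rightarrow(1)$ Suppose $A^*\ne A$, and take $P\in\Ass_A(A^*/A)$. Then $P=(a):_Ab$ for some $a\in W(A)$ and $b\in A$. Hence $P\in\Ass_A A/(a)$ and $\depth A_P=1$. By $(S_2)$, the height of $P$ is one. Corollary \ref{half} now gives $(A^*/A)_P=0$, a contradiction.
\end{proof}

Finally, an example shows that property (1) of Definition \ref{def} is needed in the elimination.

\begin{ex}
Let $k=\mathbb Z/(2)$ and $A=k[[X,Y]]/(XY(X+Y))$. This ring is weakly Arf by \cite[Example 9.6]{C}. Identify $\overline{A}$ with $k[[t]]^3$ so that the images of $X,Y$ are $x=(t,0,t)$ and $y=(0,t,t)$, and let $e_1,e_2,e_3$ be the standard idempotents. Set
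$$
u=(e_1,e_2),\qquad M=\begin{pmatrix}y&0&x+y\\0&x&x+y\end{pmatrix},\qquad v=(e_3,e_1,e_1)^{\mathsf T}.
$$
Then $uM=(0,0,x+y)$ and $Mv=(x,0)^{\mathsf T}$, so $(u,M,v)$ is a zigzag. Its value $(t,0,0)$ is not in $A$, since it is not a $k$-linear combination of $x$ and $y$ modulo $t^2\overline{A}$. Here the entries of $M$ generate the maximal ideal, which has no principal reduction.
\end{ex}

\begin{thebibliography}{99}

\bibitem{Arf}
C. Arf, {\it Une interpr\'etation alg\'ebrique de la suite des ordres de multiplicit\'e d'une branche alg\'ebrique}, Proc. London Math. Soc. (2) {\bf 50} (1948), 256--287.

\bibitem{C}
E. Celikbas, O. Celikbas, C. Ciuperc\u{a}, N. Endo, S. Goto, R. Isobe, and N. Matsuoka, {\it On the ubiquity of Arf rings}, J. Commut. Algebra {\bf 15} (2023), 177--231; arXiv:2006.01330.

\bibitem{EGI}
N. Endo, S. Goto, and R. Isobe, {\it Topics on strict closure of rings}, arXiv:2104.08496.

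\bibitem{Isbell}
J. R. Isbell, {\it Epimorphisms and dominions. IV}, J. London Math. Soc. (2) {\bf 1} (1969), 265--273.

\bibitem{I1}
R. Isobe, {\it When is the strict closure of rings finitely generated?}, arXiv:2606.09016.

\bibitem{I2}
R. Isobe, {\it Divisorial ideals and $v$-class semigroups of strictly closed domains}, arXiv:2610.32134.

\bibitem{L}
J. Lipman, {\it Stable ideals and Arf rings}, Amer. J. Math. {\bf 93} (1971), 649--685.

\bibitem{Mazet}
P. Mazet, {\it Caract\'erisation des \'epimorphismes par relations et g\'en\'erateurs}, S\'eminaire Samuel, Alg\`ebre commutative {\bf 2} (1967--1968), Expos\'e 2.

\bibitem{Silver}
L. Silver, {\it Noncommutative localizations and applications}, J. Algebra {\bf 7} (1967), 44--76.

\bibitem{SH}
I. Swanson and C. Huneke, {\it Integral closure of ideals, rings, and modules}, London Math. Soc. Lecture Note Ser. {\bf 336}, Cambridge University Press, 2006.

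\end{thebibliography}

\end{document}
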